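\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{hypothesis}{Alternation Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\textsc{Diameter-Decision}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Computing the Polytope Diameter is as Hard as Diameters are Long}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diameter of a polytope limits the worst-case speed of every version of the simplex method. In 1994, Frieze and Teng asked whether comparing the diameter with a given number is $\Pi^p_2$-complete. Wulf recently proved $\Pi^p_2$-hardness. Membership in $\Pi^p_2$ is known only under a polynomial bound on diameters, and the polynomial Hirsch conjecture has since been reported to be false.

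We determine the complexity of the problem in terms of the largest diameter $H(s)$ of a polytope of encoding length $s$. Under polynomial-time reductions with advice, the problem is complete for the class obtained from $\Pi^p_2$ by giving the inner nondeterministic computation polynomial space and time $H(\poly(n))$. The proof turns any polytope of large diameter, used as a black box, into a device that computes for a comparable number of steps. Assuming that linear space cannot be simulated quickly with few alternations, the problem therefore lies in the polynomial hierarchy \emph{if and only if} $H$ is polynomially bounded. For real inputs, the analogous assumption and the failure of the polynomial Hirsch conjecture place it outside the whole hierarchy.

The same construction gives two unconditional results. The diameter problem is PSPACE-complete for polytopes given by extended formulations, and finding an edge path of minimum Euclidean length is PSPACE-hard for polytopes given by inequalities.
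\end{abstract}

\section{Introduction}

The vertices and edges of a polytope $P$ form a graph, and the \emph{diameter} $\diam(P)$ is the largest distance in this graph. The simplex method walks along the graph, so no pivot rule can guarantee fewer than $\diam(P)$ steps. For this reason, the question of how large a diameter can be has accompanied linear programming from its beginning.

Let $\Delta(s)$ be the largest diameter of a polytope with at most $s$ facets. Kalai and Kleitman \cite{KK} proved a quasi-polynomial upper bound; see \cite{LGY} for a recent refinement. Santos \cite{Santos} refuted the original Hirsch conjecture. In 2026, OpenAI reported a disproof of the \emph{polynomial Hirsch conjecture}, that is, a proof that $\Delta$ is not bounded by any polynomial \cite{OpenAI}. We take this statement from \cite{CW}. It enters only as an explicit assumption in Theorem~\ref{thm:ph}(b).

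\textbf{The complexity of computing the diameter.} We study the following problem.
\begin{quote}
\textbf{Problem}: \DD

\textbf{Input}: A rational system $Ax\le b$ that describes a polytope $P$, and an integer $t$ in binary.

\textbf{Question}: Is $\diam(P)\le t$?
\end{quote}
Frieze and Teng \cite{FT} proved weak NP-hardness of computing the diameter and raised the next question.

\begin{question}[Frieze and Teng \cite{FT}]\label{q}
Is \DD{} $\Pi^p_2$-complete?
\end{question}

Strong NP-hardness was shown by Sanit\`a \cite{Sanita}, and by N\"obel and Steiner \cite{NS} for bipartite perfect matching polytopes. For the latter class, Wulf \cite{Wulf} proved $\Pi^p_2$-completeness. This settles the hardness half of Question~\ref{q}. For general polytopes, the membership half remained open. The obvious $\Pi^p_2$ algorithm writes down a path between each pair of vertices, and this requires paths of polynomial length \cite[Section 4.1]{Wulf}.

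\textbf{Diameter and encoding length.} The quantity that matters here is
\[
H(s):=\max\{\diam(P) : P \text{ is a polytope given by a rational system of encoding length at most } s\},
\]
with $\max\emptyset=0$. A polynomial bound on $H$ is necessary for the existence of a weakly polynomial pivot rule. Superpolynomial growth of $\Delta$ does not by itself exclude such a bound, since the examples might need very large coefficients.

If $H$ is superpolynomial, the obvious algorithm fails. This alone does not make the problem harder, because a long path might be certified without being written down. We show that long paths do make the problem harder, by exactly as much as their length suggests.

\subsection{Our contribution}

\begin{definition}\label{def:class}
Let $F$ be a nondecreasing function. A language $L$ belongs to $\Pi_2[F]$ if there are a polynomial $p$ and a nondeterministic polynomial-space machine $M$ such that the following holds for every word $\omega$ of length $n$.
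\begin{itemize}
\item If $\omega\in L$, then for all $y\in\{0,1\}^{p(n)}$, the machine $M$ has an accepting run on $(\omega,y)$ with at most $F(p(n))$ steps.
\item If $\omega\notin L$, then for some $y\in\{0,1\}^{p(n)}$, the machine $M$ has no accepting run on $(\omega,y)$.
\end{itemize}
\end{definition}

This class is $\Pi^p_2$ for $F(s)=s$ and PSPACE for $F(s)=2^s$. Our first main result locates the diameter problem on this scale. It needs no assumption on the growth of $H$.

\begin{theorem}\label{thm:main}
\DD{} is complete for $\Pi_2[H]$ under polynomial-time many-one reductions with polynomial advice. Without advice, $\Pi_2[H]\subseteq \mathrm{P}^{\mathrm{NP}^{\mathcal D}}$, where $\mathcal D$ is an oracle for \DD.
\end{theorem}

The advice depends only on the input length and consists essentially of two polytopes of maximum diameter. By the second sentence of the theorem, \DD{} lies in the polynomial hierarchy PH if and only if all of $\Pi_2[H]$ does.

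Since \DD{} lies in PSPACE, excluding it from PH requires an assumption at least as strong as $\mathrm{PH}\neq\mathrm{PSPACE}$. We use a quantitative form of that assumption. Say that a language $L$ has \emph{$j$-block sentences over $\{0,1\}$} if an algorithm with running time $O(2^n)$ maps words of length $n$ to prenex quantified Boolean sentences with at most $j$ quantifier blocks, such that for infinitely many $n$, the words of length $n$ mapped to true sentences are exactly those in $L$. Define \emph{$j$-block sentences over $\R$} in the same way, using first-order sentences about the ordered field of real numbers.

\begin{hypothesis}[over $\{0,1\}$, or over $\R$]
For every $j$, some language decidable in linear space does not have $j$-block sentences.
\end{hypothesis}

A linear-space machine can run for $2^{cn}$ steps, with $c$ an arbitrarily large constant. The standard way to compress such a run \cite{Nep} uses a number of quantifier blocks that grows with $c$. The hypothesis says that this growth cannot be avoided.

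\begin{theorem}\label{thm:ph}
\leavevmode
\begin{enumerate}
\item[(a)] Under the Alternation Hypothesis over $\{0,1\}$, the following are equivalent: $H$ is polynomially bounded; \DD{} is $\Pi^p_2$-complete; \DD{} lies in $\mathrm{PH}$.
\item[(b)] Assume the Alternation Hypothesis over $\R$, and that $\Delta$ is not polynomially bounded, as reported in \cite{OpenAI}. Then the diameter problem for real inputs lies outside the real polynomial hierarchy. That is, no algorithm can produce, in time polynomial in the numbers of rows and columns of $A$, a first-order formula in $(A,b,t)$ with a bounded number of quantifier blocks that expresses $\diam(P)\le t$ for all polytopes $P=\{x:Ax\le b\}$ and integers $t\geq 0$.
\end{enumerate}
\end{theorem}

Part (a) is a converse of Wulf's containment lemma. Under the hypothesis, the remaining half of Question~\ref{q} is the same question as the polynomial Hirsch conjecture for encoding length. We do not decide whether $H$ is polynomially bounded. Part (b) concerns the constant-free real number model \cite{BCSS}, in which coefficient sizes play no role. There the formulas in question would have existed if the polynomial Hirsch conjecture had been true.

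\subsection{Applications to extended formulations and edge lengths}

In two natural variants of the problem, we can supply the required long distances ourselves. This gives results without advice or hypotheses. An \emph{extended formulation} of $P$ is a polytope given by rational inequalities, together with a rational linear map whose image of that polytope is $P$.

\begin{theorem}\label{thm:ext}
Deciding whether $\diam(P)\le t$ is $\mathrm{PSPACE}$-complete when $P$ is given by an extended formulation.
\end{theorem}

\begin{theorem}\label{thm:euclid}
Given a polytope by rational inequalities, two of its vertices, and a number $\ell$, it is $\mathrm{PSPACE}$-hard to decide whether the vertices are joined by an edge path of Euclidean length at most $\ell$.
\end{theorem}

\subsection{Related work}

The closest earlier result is Wulf's $\Pi^p_2$-hardness theorem \cite{Wulf}. Black and Steiner \cite{BS} proved NP-hardness of distances and diameters for simple polytopes, and Dorfer \cite{Dorfer} did so for distances on the associahedron. Cardinal and Steiner \cite{CS} proved inapproximability of shortest paths. All these reductions use paths of polynomial length, so they cannot give hardness beyond $\Pi^p_2$. The circuit diameter is polynomially bounded \cite{Natura}, so the phenomenon studied here does not arise for it.

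It is known that predicting the behavior of certain pivot rules is PSPACE-complete \cite{APR,FS}. There the rule forces the walk to follow a computation. In our setting the walk may use any edge, and the geometry has to exclude all shortcuts.

Several of our tools are borrowed. Section~\ref{sec:base} combines Bennett's reversible pebbling \cite{Bennett} with symmetric computation \cite{LP} and with locks in the style of constraint logic \cite{HD}. Passing from distances to diameters by attaching long appendages goes back to \cite{FT} and is refined in \cite{BS}. Their appendages have polynomial length, so we need a different construction. The polygons in Section~\ref{sec:pspace} come from the reflection technique of \cite{BN,KP}, applied to the parabola as in \cite{BFMP}.

\section{Technical Overview}\label{sec:overview}

\textbf{Overview of the first main result.} We start from a Boolean circuit $G$ that describes, for each $y\in\{0,1\}^r$, a directed graph $G_y$ on the node set $\{0,1\}^q$, where $q\ge1$. There is an arc from $c$ to $c'$ if $G(y,c,c')=1$. An \emph{accepting path} is a path from $0^q$ to $1^q$. Given integers $k\ge2$ and $h\ge 1$, we wish to distinguish two cases.
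\begin{itemize}
\item \emph{Yes-case:} every $G_y$ has an accepting path of length at most $k^h$.
\item \emph{No-case:} some $G_y$ has no accepting path.
\end{itemize}
We first translate this into a puzzle with $m$ binary \emph{wires}. A wire may be flipped only when a condition on the other wires holds.

Next, we take any polytope $W$ with two distant vertices $w^0,w^1$, which we call a \emph{wall}. Each wire becomes a pyramid over $W$, and $w^0,w^1$ represent its two values. One can change the value slowly by crossing $W$, or in two steps through the apex. The apex is the \emph{door} in the wall. In the product of the pyramids, we add linear inequalities that cut off each door except when the wire may be flipped. This gives a polytope $R$.

The added inequalities create many new vertices and edges, which we make no attempt to list. The key point is that they see each pyramid through only two linear functions. Consequently, along an edge of $R$, each wire moves within a face of dimension at most three. Such faces have small diameter, so crossing a wall remains slow. Every short path in $R$ must therefore obey the rules of the puzzle.

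Finally, we attach two long \emph{antennas} $Y_1,Y_2$ to $R$, one at the target vertex and one along a face that contains the starting positions for all $y$. Call the result $Q$. Let $\tau$ be the least number of faces of dimension at most three that are needed to get from $w^0$ to $w^1$ in $W$, and put
\[
B:=24m^2(2k)^h .
\]
For the construction defined in Section~\ref{sec:defQ}, we prove two lemmas.

\begin{lemma}\label{lem:yes}
In the yes-case, if $R$, $Y_1$ and $Y_2$ have diameter at most $\Lambda$, then $\diam(Q)\le 2\Lambda+B$.
\end{lemma}

\begin{lemma}\label{lem:no}
In the no-case, if each $Y_i$ has a vertex at distance $\Lambda$ from its attachment vertex $p_i$, then $\diam(Q)\ge 2\Lambda+\tau-2$.
\end{lemma}

The reduction thus works as soon as $\tau>B+2$. To obtain completeness, $B$ may exceed the running time of the machine by only a polynomial factor. This is where we use the Kalai--Kleitman bound. It lets us take $k$ polynomial and $h$ logarithmic, so that the overhead $2^h$ is polynomial.

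\textbf{Overview of the other results.} For Theorem~\ref{thm:ph}, we quantify over all possible walls. If diameters are superpolynomial, then a wall of size $2^{\varepsilon n}$ can support a computation with $2^{cn}$ steps, for infinitely many $n$. For Theorem~\ref{thm:ext}, we write down an explicit wall with exponentially large $\tau$. For Theorem~\ref{thm:euclid}, we use a small wall and stretch it.

\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$. Polytopes are nonempty and bounded, but need not be full-dimensional. The graph distance on a polytope $P$ is denoted by $\dist_P$. The \emph{carrier} of a point of $P$ is the smallest face containing it. A reduction \emph{with polynomial advice} receives an additional string of polynomial length that depends only on the length of its input.

We use the following standard facts \cite{Schrijver,Ziegler}.
\begin{enumerate}
\item[(F1)] The vertices of a rational polytope have polynomial encoding length. Hence the nonzero values of a rational affine function at the vertices have absolute value between $2^{-\poly(s)}$ and $2^{\poly(s)}$, where $s$ is the encoding length of the system and the function.
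\item[(F2)] The faces of a product are the products of faces, and distances in a product are the sums of the distances in the factors.
\item[(F3)] If $P'\subseteq P$ are polytopes, then every face of $P$ contained in $P'$ is a face of $P'$.
\item[(F4)] Let $P'$ be the intersection of $P$ with a halfspace whose boundary contains no vertex of $P$. The vertices of $P'$ are the vertices of $P$ that are kept, together with one new vertex on each edge from a kept vertex to a removed one. Each edge of $P'$ is part of an edge of $P$, or is the intersection of the boundary hyperplane with a two-dimensional face of $P$.
\item[(F5)] A polytope of dimension at most three with at most $s\ge1$ facets has at most $2s$ vertices.
\end{enumerate}
The theorem of Kalai and Kleitman \cite{KK} states that a $d$-dimensional polytope with $s$ facets has diameter at most $s^{\log_2 d+2}$. In particular,
\begin{equation}\label{eq:kk}
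H(s)\le s^{\log_2 s+2}.
\end{equation}

\section{The Reduction}

We prove containment in Section~\ref{sec:cont} and introduce the puzzle in Section~\ref{sec:base}. Sections~\ref{sec:walls} and~\ref{sec:antennas} contain the gadgets, which are assembled in Section~\ref{sec:defQ} and used in Section~\ref{sec:proof}. All geometric statements hold for real polytopes. Rationality is needed only for bounds on running time and encoding length.

\subsection{Containment}\label{sec:cont}

\begin{lemma}\label{lem:cont}
\DD{} belongs to $\Pi_2[H]$.
\end{lemma}
\begin{proof}
Let the input have length $s$. The machine first checks by linear programming that the system describes a polytope $P$, and rejects if it does not. It reads $y$ as a pair of points and accepts unless both are vertices. If they are, it guesses a path between them, storing only the current vertex and a counter, and accepts if it arrives within $t$ steps. Being a vertex and being adjacent are rank conditions on tight inequalities. So the machine uses polynomial space, and polynomial time per edge.

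If $\diam(P)>t$, then some $y$ has no accepting run. Otherwise, every $y$ has an accepting run with at most $s^c(H(s)+1)$ steps, for a constant $c\in\N$. Let $P_0$ attain $H(s)$. By (F2), the product of $s^c$ copies of $P_0\times[0,1]$ has diameter $s^c(H(s)+1)$. Its encoding length is polynomial in $s$, so this number is at most $H(\poly(s))$.
\end{proof}

\subsection{The Base Problem}\label{sec:base}

A \emph{guard system} has a set $[m]$ of \emph{wires}. Each wire $e$ comes with a set $N_e\subseteq[m]\setminus\{e\}$ and a family $\mathcal S_e$ of at most $m$ subsets of $[m]\setminus\{e\}$. A \emph{state} is a vector $\sigma\in\{0,1\}^m$. The wire $e$ is \emph{open} in $\sigma$ if
\begin{itemize}
\item every wire in $N_e$ has value $0$, and
\item every set in $\mathcal S_e$ contains a wire of value $1$.
\end{itemize}
A \emph{flip} changes the value of one open wire.

Our systems have a distinguished \emph{accept wire} and $2r$ distinguished wires $\rho(i,c)$, for $i\in[r]$ and $c\in\{0,1\}$, called \emph{rails}. For a rail $e$, the set $N_e$ is empty and $\mathcal S_e$ consists of the singleton of the accept wire. No rail belongs to any set $N_{e'}$. For $y\in\{0,1\}^r$, let $\sigma^y$ be the state in which exactly the rails $\rho(i,y_i)$ have value $1$.

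\begin{lemma}\label{lem:base}
Given $G,k,h$ as in Section~\ref{sec:overview}, one can construct in time $\poly(|G|,k,h)$ such a guard system with the following properties for every $y$.
\begin{enumerate}
\item[(a)] If $G_y$ has an accepting path of length at most $k^h$, then some sequence of at most $4m^2(2k)^h$ flips starts at $\sigma^y$, flips no rail, and ends in the state that differs from $\sigma^y$ exactly in the accept wire.
\item[(b)] If $G_y$ has no accepting path, then no sequence of flips starting at $\sigma^y$ flips the accept wire.
\end{enumerate}
\end{lemma}
\begin{proof}
We first describe a puzzle with more general rules, and then turn it into a guard system.

\textbf{Registers.} There are $hk+1$ registers, each with $q$ content bits and one flag, and there is one accept bit. We call all of these \emph{data bits}. They start at $0$ and may be changed one at a time, by the following rules.
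\begin{itemize}
\item A content bit may change if the flag of its register is $0$.
\item A flag may change if its register contains $0^q$, or contains an out-neighbor in $G_y$ of the content of another register whose flag is $1$.
\item The accept bit may change if some register with flag $1$ contains $1^q$.
\end{itemize}
No rule reads the bit that it governs, and no rule reads the accept bit. By induction, every register with flag $1$ contains a node reachable from $0^q$. So the accept bit can change only if $G_y$ has an accepting path.

Conversely, let $c_0,\dots,c_T$ be an accepting path with $T\le k^h$. We use Bennett's pebble game \cite{Bennett}, in which a move places or removes a pebble on position $i\geq1$ while position $i-1$ holds a pebble. If $i$ is pebbled and the next $k^h$ positions are empty, then one can add a pebble on $i+k^h$, leaving everything else unchanged, with $(2k-1)^h$ moves and at most $h(k-1)+1$ additional pebbles at any time. For $h=0$ this is a single move. For the induction step, use the procedure for $h-1$ to place $k$ pebbles at spacing $k^{h-1}$. Then remove the first $k-1$ of them, from right to left, by running that procedure backwards.

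Represent a pebble on $i$ by a flagged register containing $c_i$. Place a pebble on $0$ and follow the strategy until $T$ is first pebbled. This takes at most $(2k)^h$ moves and $hk+1$ registers, and each move changes at most $q+1$ data bits. Now change the accept bit and undo all other changes in reverse order. In total, at most $2(q+1)(2k)^h+1$ changes are made.

\textbf{Gates.} For each data bit $e$, express its rule by a separate circuit $C_e$ of polynomial size with AND and OR gates. The leaves of $C_e$ are \emph{literal gates}, which test the value of a bit of $y$ or of a data bit other than $e$. The wires of the guard system are the data bits, the gates of all these circuits, and the rails. The accept wire is the accept bit.

Each gate has a \emph{local condition}. An AND gate requires all of its inputs to have value $1$, and an OR gate requires at least one. A literal gate for a data bit requires that wire to have the tested value. The literal gate for $y_i=c$ requires $\rho(i,c)$ to have value $1$. The \emph{readers} of a wire are the gates in whose local conditions it occurs. We declare that
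\begin{itemize}
\item a gate is open if its local condition holds and all of its readers have value $0$;
\item a data bit $e$ is open if the output gate of $C_e$ has value $1$ and all readers of $e$ have value $0$.
\end{itemize}
These conditions have the form required of a guard system.

For (a), suppose that all gates have value $0$ and the rule for $e$ is satisfied. Flip the gates of $C_e$ that evaluate to true, in topological order. Then flip $e$, whose readers lie in other circuits, and flip the gates back in reverse order. This simulates one change with at most $2m$ flips. Since $q+1<m$, the bound in (a) follows.

For (b), consider a sequence of flips before the first flip of the accept wire. The rails are constant during this time. Every gate of value $1$ satisfies its local condition: the condition held when the gate was flipped to $1$, and the wires occurring in it cannot be flipped while the gate has value $1$. By induction along each circuit, every gate of value $1$ evaluates to true on $y$ and the current data bits. So data bits change only according to their rules, and the accept wire never becomes open.
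\end{proof}

\subsection{Walls and Doors}\label{sec:walls}

Let $x,x'$ be distinct vertices of a polytope. The \emph{thickness} between them is the least number $\tau$ of faces $F_1,\dots,F_\tau$, each of dimension at most three, such that $x\in F_1$, $x'\in F_\tau$, and consecutive faces intersect. It depends only on the face lattice.

\begin{lemma}\label{lem:thick}
Let $P$ have at most $s$ facets, and let $\dist_P(x,x')=D\geq1$. In the product of $J\ge1$ copies of $P$, the thickness between $(x,\dots,x)$ and $(x',\dots,x')$ is at least $JD/(6s)$.
\end{lemma}
\begin{proof}
A face of the product of dimension at most three has at most three factors that are not points. By (F2) and (F5), its diameter is at most $6s$. Intersecting faces share a vertex, so a chain of $\tau$ such faces gives a path of length at most $6s\tau$. The two vertices have distance $JD$.
\end{proof}

\begin{definition}
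Let $0<\delta<1$. A \emph{$\delta$-wall} is a polytope $W$ with an affine function $v:W\to[0,1]$ such that
\begin{itemize}
\item $v$ takes the value $0$ at exactly one point $w^0$, and the value $1$ at exactly one point $w^1$;
\item $v\le\delta$ at all vertices other than $w^1$.
\end{itemize}
The vertices $w^0,w^1$ are the \emph{ends} of the wall. Its thickness is the thickness between its ends.
\end{definition}

A projective transformation turns any polytope into a wall.

\begin{lemma}\label{lem:normal}
Let $x^0,x^1$ be distinct vertices of a polytope $P$, and let $0<\delta<1$. There is a $\delta$-wall with the same face lattice as $P$ whose ends $w^0,w^1$ correspond to $x^0,x^1$. For rational input, it can be computed in polynomial time.
\end{lemma}
\begin{proof}
Let $\alpha,\beta\ge0$ be affine functions on $P$ that vanish exactly at $x^0$ and $x^1$, respectively. For example, sum the slacks of the inequalities that are tight at the vertex. For $\eta>0$, put
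\[
W=\{(\lambda x,\lambda): x\in P,\ \lambda\ge0,\ \lambda(\eta\alpha(x)+\beta(x))=1\},\qquad v=\eta\lambda\alpha(x).
\]
Both $\lambda\alpha(x)$ and $\lambda\beta(x)$ are linear in $(\lambda x,\lambda)$. Since $\eta\alpha+\beta>0$ on $P$, the set $W$ is a hyperplane section that meets every ray of the cone over $P$. So it has the same face lattice as $P$. At the point corresponding to $x$, we have
\[
v=\frac{\eta\alpha(x)}{\eta\alpha(x)+\beta(x)}.
\]
It suffices to choose $\eta$ with $\eta\alpha(x)\le\delta\beta(x)$ at all vertices $x\neq x^1$. For rational input of length $s$, the choice $\eta=\delta\,2^{-\poly(s)}$ works by (F1).
\end{proof}

\textbf{The door polytope.} Fix a guard system from Lemma~\ref{lem:base} and a $\frac1{5m}$-wall $W$ of thickness $\tau$. Consider the pyramid
\[
K=\{(\lambda x,\lambda):x\in W,\ 0\le\lambda\le1\}.
\]
If $W=\{x:Ax\le b\}$, then $K=\{(x',\lambda):Ax'\le\lambda b,\ 0\le\lambda\le1\}$. We identify $W$ with the base $\lambda=1$. A point $(\lambda x,\lambda)$ other than the apex has the \emph{position} $x\in W$.

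Extend $v$ to the linear function $\lambda v(x)$ on $K$, and put $u=\lambda-v$. Both functions take values in $[0,1]$. We have $u=1$ only at $w^0$, and $v=1$ only at $w^1$. For $z=(z_1,\dots,z_m)\in K^m$, write $\lambda_j,u_j,v_j$ for the values at $z_j$. Let $R$ be the set of all $z\in K^m$ that satisfy
\begin{align}
\lambda_e+u_j&\ge1 &&\text{for all } e\in[m],\ j\in N_e,\label{eq:neg}\\
\lambda_e+\textstyle\sum_{j\in S}v_j&\ge1 &&\text{for all } e\in[m],\ S\in\mathcal S_e,\label{eq:pos}\\
v_{\rho(i,0)}+v_{\rho(i,1)}&\ge\tfrac12 &&\text{for all } i\in[r].\label{eq:rail}
\end{align}
The inequalities \eqref{eq:neg} and \eqref{eq:pos} for a wire $e$ hold automatically when $\lambda_e=1$.

If a state $\sigma$ has a $1$ in each pair of rails, then $z^\sigma:=(w^{\sigma_1},\dots,w^{\sigma_m})$ lies in $R$, and is a vertex by (F3). Let $\sigma^*$ be the state in which exactly the rails and the accept wire have value $1$. Define the \emph{target vertex} and the \emph{start face} by
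\[
z^*:=z^{\sigma^*},\qquad \Phi:=\{z\in R: u_j=1\text{ for every wire $j$ that is not a rail}\}.
\]
The face $\Phi$ contains all vertices $z^{\sigma^y}$, and in general many others. The purpose of \eqref{eq:rail} is to make all of them usable as starting points.

\begin{lemma}\label{lem:honest}
In the yes-case, every vertex of $\Phi$ has distance at most $10m^2(2k)^h$ from $z^*$ in $R$.
\end{lemma}
\begin{proof}
On $\Phi$, the accept wire is at $w^0$, so \eqref{eq:pos} forces $\lambda_e=1$ for every rail $e$. Hence $\Phi$ is a product of $r$ copies of
\[
\{(x,x')\in W\times W: v(x)+v(x')\ge\tfrac12\}.
\]
A vertex of $W\times W$ satisfies this inequality strictly if one of its coordinates is $w^1$, and violates it otherwise. By (F4), at most $r$ steps lead from any vertex of $\Phi$ to one where all rails are at vertices of $W$ and each pair has a rail at $w^1$. Choose $y$ such that every $\rho(i,y_i)$ is at $w^1$.

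Now follow the sequence from Lemma~\ref{lem:base}(a). To flip a wire $e$, move $z_e$ to the apex and then to the other end of $W$. These are two edges of $K^m$, and we check that their common vertex lies in $R$. The inequalities for wires $e'\ne e$ hold because $\lambda_{e'}=1$, and \eqref{eq:rail} is unaffected. Since $e$ is open and $N_e$ contains no rail, all wires in $N_e$ are at $w^0$. Every set in $\mathcal S_e$ contains a wire of value $1$, and that wire is at $w^1$. So the inequalities for $e$ hold as well. By (F3), both edges are edges of $R$.

At the end of the sequence, the accept wire is at $w^1$. We can then move each rail that is not at $w^1$ through its apex to $w^1$. Its partner stays at $w^1$, so \eqref{eq:rail} is preserved. We reach $z^*$ after at most $r+8m^2(2k)^h+2r\le10m^2(2k)^h$ steps.
\end{proof}

The next lemma controls all edges of $R$, including those created by the added inequalities.

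\begin{lemma}\label{lem:low}
Let $E$ be a vertex or an edge of $R$, and let $j$ be a wire. The positions of the points $z_j$ with $z\in E$ and $\lambda_j>0$ lie in a common face of $W$ of dimension at most three.
\end{lemma}
\begin{proof}
Let $\bar z$ lie in the relative interior of $E$, and let $F$ be the carrier of $\bar z_j$ in $K$. Then $F$ contains $z_j$ for every $z\in E$. The directions parallel to $F$ along which both $\lambda$ and $v$ are constant form a space of dimension at least $\dim F-2$.

Move $\bar z_j$ slightly in such a direction, with either sign, and keep the other components fixed. The point stays in $K^m$, and the left-hand sides of \eqref{eq:neg}--\eqref{eq:rail} do not change. So both perturbed points lie in $R$, and hence in the face $E$. It follows that $\dim F-2\le\dim E\le1$.

Finally, $F$ is the apex, a face of $W$, or the pyramid over a face of $W$. In each case the claim follows from $\dim F\le3$.
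\end{proof}

Consider a path $z(0),\dots,z(\ell)$ in the graph of $R$. A \emph{stay} of the wire $j$ is a maximal interval of times $i$ at which $z_j(i)$ is not the apex. The stay \emph{touches} the end $w^c$ if, at some time in the interval, the carrier in $W$ of the position of $z_j(i)$ contains $w^c$.

\begin{lemma}\label{lem:sound}
Consider a path from $z^\sigma$ to $z^{\sigma'}$ in $R$. If no stay touches both ends, then $\sigma'$ can be reached from $\sigma$ by flips.
\end{lemma}
\begin{proof}
Define a state $\sigma(i)$ for each time $i$ by giving the wire $j$ value $1$ exactly if $i$ belongs to a stay of $j$ that touches $w^1$. By assumption, a wire has value $0$ throughout any stay that touches $w^0$. In particular, $\sigma(0)=\sigma$ and $\sigma(\ell)=\sigma'$. Let $Z_i$ be the set of wires that are at the apex at time $i$.

\textbf{Claim:} Every $e\in Z_i$ is open in every state that agrees with $\sigma(i)$ outside $Z_i$.

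\textit{Proof of the claim.} At time $i$ we have $\lambda_e=0$. If $j\in N_e$, then \eqref{eq:neg} gives $z_j(i)=w^0$. So $j\notin Z_i$, and $j$ has value $0$. If $S\in\mathcal S_e$, then \eqref{eq:pos} gives some $j\in S$ with $v_j\ge1/m$. Thus $j\notin Z_i$, and since $\lambda_j\le1$, its position $x$ satisfies $v(x)\ge1/m$. All vertices of $W$ other than $w^1$ have $v\le\frac1{5m}$, so the carrier of $x$ contains $w^1$. Hence $j$ has value $1$. This proves the claim.

The states $\sigma(i)$ and $\sigma(i+1)$ agree outside $Z_i\cup Z_{i+1}$. To pass from one to the other, first change the wires in $Z_i$ on which they differ. These are flips by the claim for time $i$. The resulting state agrees with $\sigma(i+1)$ outside $Z_{i+1}$, so the remaining changes are flips by the claim for time $i+1$.
\end{proof}

\begin{lemma}\label{lem:far}
If $G_y$ has no accepting path, then $\dist_R(z^{\sigma^y},z^*)\ge\tau$.
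\end{lemma}
\begin{proof}
Take a path between these distinct vertices, of length $\ell\ge1$. By Lemmas~\ref{lem:base}(b) and~\ref{lem:sound}, some stay touches both ends. If it touches them at different times, apply Lemma~\ref{lem:low} to each edge between those times. If it touches them at the same time, apply the lemma to that vertex. In both cases, we obtain a chain of at most $\ell$ faces of dimension at most three that joins $w^0$ to $w^1$.
\end{proof}

\subsection{Antennas}\label{sec:antennas}

Even in the yes-case, $R$ may have vertices that are far apart, because their wires are deep inside the walls. We therefore attach antennas that dominate all such distances. A single inequality suffices to attach an arbitrary polytope along an arbitrary face.

\begin{lemma}\label{lem:glue}
Let $P$ be a polytope, and let $f:P\to[0,1]$ be an affine function whose zero set is a nonempty face $\Psi$. Suppose that $f\ge3\delta$ at all vertices outside $\Psi$. Let $Y$ be a $\delta$-wall with function $v$, and let $p$ be its end with $v(p)=1$. Put
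\[
P'=\{(x,a)\in P\times Y: f(x)\le v(a)+\delta\}.
\]
\begin{enumerate}
\item[(a)] The sets $P\times\{p\}$ and $\Psi\times Y$ are faces of $P'$. Every vertex of $P'$ is equal or adjacent to a vertex of one of them.
\item[(b)] For vertices $x\in\Psi$, $x'\in P$ and $a\in Y$,
\[
\dist_{P'}\big((x,a),(x',p)\big)\ge\dist_P(x,x')+\dist_Y(a,p)-1.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A vertex $(x,a)$ of $P\times Y$ satisfies the new inequality strictly if $x\in\Psi$ or $a=p$. Otherwise it violates the inequality, because $f(x)\ge3\delta>v(a)+\delta$. So (a) follows from (F3) and (F4).

For (b), fix $x'$ and define a function on the kept vertices of $P\times Y$ by
\[
g(x,a)=\dist_P(x,x')+\max\{\dist_Y(a,p)-1,\,0\}.
\]
Give each new vertex the value of the kept endpoint of the edge on which it lies. Since $g(x',p)=0$, it suffices to show that $g$ changes by at most one along every edge of $P'$.

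This is clear for edges that are part of an edge of $P\times Y$. Every other edge crosses a two-dimensional face $F$ of the product. The kept vertices of the polygon $F$ form a path, and we must compare $g$ at the two ends of this path.

\textbf{Case 1:} $F=F'\times\{a\}$. Then $a\ne p$, and the kept vertices are those of the proper face $F'\cap\Psi$ of $F'$. The two ends are equal or adjacent.

\textbf{Case 2:} $F=\{x\}\times F'$. Then $x\notin\Psi$, and $(x,p)$ is the only kept vertex.

\textbf{Case 3:} $F$ is a product of two edges. Its removed vertices form a product set, so either two adjacent vertices are removed, or only one. In the first case, the two kept vertices are adjacent. In the second, the ends are $(x_0,a_1)$ and $(x_1,p)$, where $x_0x_1$ is an edge of $P$ and $a_1p$ is an edge of $Y$. The second term of $g$ vanishes at both ends, and the first differs by at most one.
\end{proof}

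\subsection{Definition of $Q$}\label{sec:defQ}

The affine functions
\[
f^*(z)=\frac1m\Big(\sum_{j:\,\sigma^*_j=0}(1-u_j)+\sum_{j:\,\sigma^*_j=1}(1-v_j)\Big),
\qquad
f^\Phi(z)=\frac1m\sum_{j\text{ not a rail}}(1-u_j)
\]
map $R$ into $[0,1]$, and their zero sets are $\{z^*\}$ and $\Phi$. We apply Lemma~\ref{lem:glue} twice.
\begin{itemize}
\item Attach a $\delta_1$-wall $Y_1$ to $R$ along $\{z^*\}$, using $f^*$. Call the result $R'$.
\item Attach a $\delta_2$-wall $Y_2$ to $R'$ along $\Phi\times\{p_1\}$, using the function $(z,a)\mapsto\frac12(f^\Phi(z)+1-v(a))$, where $v$ is the function of $Y_1$. Call the result $Q$.
\end{itemize}
Here $p_i$ is the end of $Y_i$ at which its function equals $1$. We call the data $(W,Y_1,Y_2,\delta_1,\delta_2)$ \emph{admissible} if $W$ is a $\frac1{5m}$-wall and the hypotheses of Lemma~\ref{lem:glue} hold in both steps.

By Lemma~\ref{lem:normal}, any three polytopes, each with two distinct marked vertices, can be turned into admissible data without changing their face lattices. For rational input, this takes polynomial time. We compute $W,R,\delta_1,Y_1,R',\delta_2,Y_2,Q$ in this order, and use (F1) to choose $\delta_1$ and $\delta_2$.

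\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
By two applications of Lemma~\ref{lem:glue}(a), every vertex of $Q$ is within distance two of a vertex of one of the faces
\[
R\times\{p_1\}\times\{p_2\},\qquad \{z^*\}\times Y_1\times\{p_2\},\qquad \Phi\times\{p_1\}\times Y_2 .
\]
From the first two faces, we reach $(z^*,p_1,p_2)$ in at most $\Lambda$ steps. From the third, we walk to $p_2$ in at most $\Lambda$ steps and then use Lemma~\ref{lem:honest}. Hence
\[
\diam(Q)\le2\big(2+\Lambda+10m^2(2k)^h\big)\le2\Lambda+B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
Choose $y$ such that $G_y$ has no accepting path, and put $z=z^{\sigma^y}\in\Phi$. Let $a_i$ be a vertex of $Y_i$ at distance $\Lambda$ from $p_i$. Two applications of Lemma~\ref{lem:glue}(b) give
\begin{align*}
\dist_Q\big((z,p_1,a_2),(z^*,a_1,p_2)\big)
&\ge\dist_{R'}\big((z,p_1),(z^*,a_1)\big)+\Lambda-1\\
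&\ge\dist_R(z,z^*)+2\Lambda-2 .
\end{align*}
Now apply Lemma~\ref{lem:far}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Containment is Lemma~\ref{lem:cont}. Let $L\in\Pi_2[H]$, with $M$ and $p$ as in Definition~\ref{def:class}, and let $\omega$ be a word of length $n$. Choose a polynomial $s=s(n)\ge\max\{p(n),2\}$ with $H(s)\ge1$. The configuration graphs of $M$ on the inputs $(\omega,y)$ are described by a circuit $G$ that can be computed in polynomial time. If $\omega\in L$, every $G_y$ has an accepting path of length at most $H(s)$. Otherwise, some $G_y$ has none.

Put $k=s$, and let $h$ be the least positive integer with $s^h\ge H(s)$. Then $s^h\le sH(s)$, and \eqref{eq:kk} gives $2^h\le8s$. The guard system has $m=\poly(n)$ wires, and
\[
B\le192\,m^2s^2H(s).
\]

The first part of the advice is the number $H(s)$, together with a polytope $W_0$ of encoding length at most $s$ and two of its vertices at distance $H(s)$. Let $W$ be the wall obtained from the product of $1200\,m^2s^3$ copies of $W_0$. By Lemma~\ref{lem:thick},
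\[
\tau\ge200\,m^2s^2H(s)>B+2 .
\]

The encoding length of $R$ is bounded by a polynomial $s'=s'(n)$, whatever the choice of $W_0$ and its two vertices. Put $\Lambda=H(s')$, so that $\diam(R)\le\Lambda$. The second part of the advice is the number $\Lambda$, together with a polytope $Y_0$ of encoding length at most $s'$ and two of its vertices at distance $\Lambda$. We obtain both antennas from $Y_0$ and output $(Q,\,2\Lambda+B)$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, we have $\diam(Q)\le2\Lambda+B$ if and only if $\omega\in L$.

It remains to remove the advice. The statement $H(s)\ge D$ is an $\mathrm{NP}^{\mathcal D}$ query, so $H(s)$ and $\Lambda$ can be found by binary search. With one more query, we ask whether there are polytopes $W_0,Y_0$ of encoding lengths at most $s,s'$, each with two distinct marked vertices, for which the construction gives $\diam(Q)>2\Lambda+B$. If $\omega\notin L$, the advice above is such a choice. If $\omega\in L$, there is none, because Lemma~\ref{lem:yes} applies to every choice.
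\end{proof}

\section{The Polynomial Hierarchy}\label{sec:ph}

\begin{proof}[Proof of Theorem~\ref{thm:ph}]
If $H$ is polynomially bounded, then \DD{} lies in $\Pi^p_2$ by Lemma~\ref{lem:cont}, and it is $\Pi^p_2$-hard by \cite[Theorem 1]{Wulf}. Every $\Pi^p_2$-complete problem lies in PH.

We prove the remaining implication of (a) together with (b). In the rational case, \emph{size} means encoding length, and we put $F=H$. In the real case, size means the number of variables and inequalities, and we put $F=\Delta$. Suppose that $F$ is not polynomially bounded and that the diameter problem lies in the respective hierarchy. We show that the Alternation Hypothesis fails.

Let $L$ be decidable in linear space, and let $\omega$ have length $n$. The configuration graph is described by a circuit $G$ of size $\poly(n)$, with $r=0$. For $k=2$ and a suitable $h=O(n)$, we are in the yes-case if $\omega\in L$ and in the no-case otherwise. The guard system has $m=\poly(n)$ wires, and $B\le2^{cn}$ for a constant $c$ depending on $L$. For a number $S$, consider the following statement.
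\begin{quote}
$(*_S)$\quad For all admissible data of size at most $S$ and all integers $0\le\Lambda<2^S$: if $R$, $Y_1$ and $Y_2$ have diameter at most $\Lambda$, then $\diam(Q)\le2\Lambda+B$.
\end{quote}

\textbf{Claim 1:} There is an absolute constant $C_1$ such that, whenever $s\ge m$ and $F(s)>6s(B+2)$, the statement $(*_S)$ with $S=s^{C_1}$ holds if and only if $\omega\in L$.

\textit{Proof of the claim.} If $\omega\in L$, the statement holds by Lemma~\ref{lem:yes}. Suppose that $\omega\notin L$. Obtain $W$ from a polytope and two vertices attaining $F(s)$. Lemma~\ref{lem:thick} gives $\tau>B+2$. Put $\Lambda=\diam(R)$, and obtain both antennas from $R$ itself, marked at two vertices at distance $\Lambda$. These data have size at most $s^{C_1}$ for an absolute constant $C_1$. Since $\Lambda$ is less than the number of vertices of $R$, we may also assume $\Lambda<2^S$. By Lemma~\ref{lem:no}, the statement fails. This proves the claim.

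\textbf{Claim 2:} There is a constant $j$ such that $(*_S)$ can be converted, in time polynomial in $S$, $m$ and $\log B$, into an equivalent sentence with at most $j$ quantifier blocks. Neither $j$ nor the polynomial depends on $L$.

\textit{Proof of the claim.} Admissibility says that three systems describe polytopes, that their functions have unique minimizers and maximizers with values $0$ and $1$, and that all vertices of $W,Y_1,Y_2,R,R'$ satisfy simple conditions of the form ``$v=1$ or $v\le\delta$'' and ``$f=0$ or $f\ge3\delta$''.

In the rational case, admissibility is therefore a co-NP property. Since \DD{} lies in PH, the triples consisting of a guard system, $B$, and $S$ in unary for which $(*_S)$ holds form a single language in PH. This language reduces in polynomial time to quantified Boolean sentences with a bounded number of blocks.

In the real case, take a conjunction over the polynomially many formats of the three systems. Quantify universally over the coefficients of the systems and their functions, over $\delta_1,\delta_2$, and over the $S$ binary digits of $\Lambda$. The coefficients of $R$, $R'$ and $Q$ are explicit affine expressions in these variables. A point $x$ is a vertex of a polytope $P$ exactly if
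\[
x\in P\ \wedge\ \forall d\,\big((x+d\in P\wedge x-d\in P)\Rightarrow d=0\big),
\]
and a feasible system $Ax\le b$ is bounded exactly if $\forall d\,(Ad\le0\Rightarrow d=0)$. So admissibility has a formula of polynomial size with a bounded number of blocks. The four diameter conditions have such formulas by assumption. Passing to prenex form proves the claim.

Choose an integer $C_2$, independent of $L$, such that for $S=s^{C_1}$ the conversion takes time $O(s^{C_2})$ whenever $s\geq m$ and $s\ge\log_2B$. Put $s=2^{\lfloor n/C_2\rfloor}$. Both inequalities hold for large $n$, so the sentence is produced in time $O(2^n)$.

As $n$ grows, $s$ runs through all powers of two, and $6s(2^{cn}+2)$ is bounded by a polynomial in $s$. The function $F$ is nondecreasing and not polynomially bounded. Hence $F(s)>6s(2^{cn}+2)$ for infinitely many $n$. By Claim~1, the language $L$ has $j$-block sentences. As $j$ does not depend on $L$, the hypothesis fails.
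\end{proof}

\section{PSPACE-hardness}\label{sec:pspace}

Throughout this section, fix $L\in\mathrm{PSPACE}$ and a word $\omega$. Its configuration graph gives a circuit $G$ with $r=0$. For $k=2$ and a suitable $h=\poly(|\omega|)$, we are in the yes-case if $\omega\in L$ and in the no-case otherwise. The guard system has polynomial size, $B$ has polynomially many bits, and $\Phi$ is a single vertex.

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
We begin with containment. Every vertex of $P$ is the image of a vertex of the extension, and these images can be enumerated in polynomial space. An image is a vertex exactly if it lies outside the convex hull of the images distinct from it. Two vertices are adjacent exactly if their segment misses the convex hull of the remaining vertices. By Carath\'eodory's theorem, both tests need only polynomial space. Containment now follows from Savitch's theorem.

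For hardness, we need an explicit wall and explicit antennas. Let
\[
D_\nu=\conv\{(i,i^2):i=0,\dots,2^\nu-1\}.
\]
Writing $N=2^\nu-1$, we have for $\nu\ge1$
\[
D_\nu=\{(\theta+\mu,\ x+N\mu):(\theta,x)\in D_{\nu-1},\ 0\le\mu\le N-2\theta\}.
\]
Indeed, the right-hand side is convex, and it is the union of the segments that join the points of $D_{\nu-1}$ to their images under the affine map $(\theta,x)\mapsto(N-\theta,\,x+N^2-2N\theta)$. This map sends $(i,i^2)$ to $(N-i,(N-i)^2)$. Thus $D_\nu$ has an extended formulation that can be computed in time $\poly(\nu)$.

Choose $\nu=O(\log B)$ with $N>B+2$, and put
\begin{align*}
E&=\{(\theta,x): |x|\le N\theta-x'\text{ for some }(\theta,x')\in D_\nu\},\\
W_0&=\{(\theta,x_1,x_2,x_3):(\theta,x_i)\in E\text{ for }i=1,2,3\}.
\end{align*}
The polygon $E$ has the vertices $(i,\pm i(N-i))$ for $i=0,\dots,N$. Along each of its edges, $\theta$ changes by exactly one. The polytope $W_0$ has dimension four, and each of its facets arises from an edge of $E$. So $\theta$ varies by at most one on every face of dimension at most three. Hence the thickness between the vertices $(0,0,0,0)$ and $(N,0,0,0)$ is at least $N$. We apply Lemma~\ref{lem:normal} with $\alpha=\theta$ and $\beta=N-\theta$, and construct $R$.

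Our construction only takes cones and products and adds linear constraints. These operations can be carried out on extended formulations. The estimates from (F1) remain valid, because every vertex of an image is the image of a vertex. So we obtain an extended formulation of $R$ in polynomial time. If it has $\kappa$ inequalities, then $R$ has at most $\Lambda:=2^\kappa$ vertices, and $\diam(R)\le\Lambda$.

We obtain both antennas from the polygon $D_{\kappa+1}$, with $\alpha=\theta$ and $\beta=2^{\kappa+1}-1-\theta$. Its graph is a cycle of length $2\Lambda$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, we have $\diam(Q)\le2\Lambda+B$ if and only if $\omega\in L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Obtain $W$ from the four-dimensional cube with two opposite vertices marked, and construct $R$. Let $U$ be the linear space of all $z$ such that every $z_j$ lies in the span of $(w^0,1)$ and $(w^1,1)$.

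If $\omega\in L$, then the path from $\Phi$ to $z^*$ in Lemma~\ref{lem:honest} lies in $U$. Its Euclidean length is at most $\ell:=B\max_{c\in\{0,1\}}\|(w^c,1)\|_1$.

Conversely, consider a path from $\Phi$ to $z^*$ whose vertices lie in $U$. Every position of a wire then lies on the segment $[w^0,w^1]$. No proper face of $W$ contains both ends, so none contains an inner point of this segment. By Lemma~\ref{lem:low}, the position of a wire is therefore one fixed end throughout each stay. Lemmas~\ref{lem:sound} and~\ref{lem:base}(b) show that $\omega\in L$.

By (F1), every vertex of $R$ outside $U$ has distance at least $2^{-\poly(|\omega|)}$ from $U$. Apply the rational linear isomorphism that fixes $U$ pointwise and multiplies its orthogonal complement by a factor $2^{\poly(|\omega|)}$, chosen so that all these distances exceed $\ell$. An inequality description of the image of $R$ can be computed in polynomial time. In the image, $\Phi$ and $z^*$ are joined by an edge path of length at most $\ell$ if and only if $\omega\in L$.
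\end{proof}

\section{Conclusion}

We showed that any polytope of large diameter can be used to encode a computation of comparable length. As a result, the complexity of \DD{} is determined by the function $H$. Under the Alternation Hypothesis, the problem is $\Pi^p_2$-complete if $H$ is polynomially bounded, and lies outside the entire polynomial hierarchy otherwise.

The main question left by this work is the growth of $H$. Any family of polytopes with superpolynomial diameter and polynomial encoding length would give, under the hypothesis, a negative answer to Question~\ref{q} for rational inputs. Our reduction would need to know nothing else about the family.

Our doors are highly degenerate vertices, and a perturbation would replace each of them by a copy of the wall. We therefore ask whether Theorem~\ref{thm:main} also holds for simple polytopes. We also ask whether the monotone diameter, which is discussed in \cite{NS,Wulf}, admits a similar classification.

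\begin{thebibliography}{99}
\small
\bibitem{APR} I.~Adler, C.~Papadimitriou, and A.~Rubinstein. On simplex pivoting rules and complexity theory. In \emph{Proc.\ IPCO}, 2014.
\bibitem{Bennett} C.~H.~Bennett. Time/space trade-offs for reversible computation. \emph{SIAM J.\ Comput.} 18, 1989.
\bibitem{BN} A.~Ben-Tal and A.~Nemirovski. On polyhedral approximations of the second-order cone. \emph{Math.\ Oper.\ Res.} 26, 2001.
\bibitem{BS} A.~E.~Black and R.~Steiner. Finding short paths on simple polytopes. arXiv:2603.05482, 2026.
\bibitem{BCSS} L.~Blum, F.~Cucker, M.~Shub, and S.~Smale. \emph{Complexity and Real Computation}. Springer, 1998.
\bibitem{BFMP} Y.~Bogomolov, S.~Fiorini, A.~Maksimenko, and K.~Pashkovich. Small extended formulations for cyclic polytopes. \emph{Discrete Comput.\ Geom.} 53, 2015.
\bibitem{CS} J.~Cardinal and R.~Steiner. Inapproximability of shortest paths on perfect matching polytopes. In \emph{Proc.\ IPCO}, 2023.
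\bibitem{CW} Y.~Chen and A.~Wiebe. Non-realizability of 4091 topological prismatoids. arXiv:2611.38348, 2026.
\bibitem{Dorfer} J.~Dorfer. Flip distance between triangulations of convex polygons is NP-complete. arXiv:2602.22874, 2026.
\bibitem{FS} J.~Fearnley and R.~Savani. The complexity of the simplex method. In \emph{Proc.\ STOC}, 2015.
\bibitem{FT} A.~M.~Frieze and S.-H.~Teng. On the complexity of computing the diameter of a polytope. \emph{Comput.\ Complexity} 4:207--219, 1994.
\bibitem{HD} R.~A.~Hearn and E.~D.~Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoret.\ Comput.\ Sci.} 343, 2005.
\bibitem{KP} V.~Kaibel and K.~Pashkovich. Constructing extended formulations from reflection relations. In \emph{Proc.\ IPCO}, 2011.
\bibitem{KK} G.~Kalai and D.~J.~Kleitman. A quasi-polynomial bound for the diameter of graphs of polyhedra. \emph{Bull.\ Amer.\ Math.\ Soc.} 26:315--316, 1992.
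\bibitem{LP} H.~R.~Lewis and C.~H.~Papadimitriou. Symmetric space-bounded computation. \emph{Theoret.\ Comput.\ Sci.} 19, 1982.
\bibitem{LGY} T.~Liu, D.~Ge, and Y.~Ye. A curved-path refinement of the Kalai--Kleitman diameter bound. arXiv:2609.33434, 2026.
\bibitem{Natura} B.~Natura. Circuit diameter of polyhedra is strongly polynomial. arXiv:2602.06958, 2026.
\bibitem{Nep} V.~A.~Nepomnja\v{s}\v{c}i\u{\i}. Rudimentary predicates and Turing calculations. \emph{Soviet Math.\ Dokl.} 11, 1970.
\bibitem{NS} C.~N\"obel and R.~Steiner. Complexity of polytope diameters via perfect matchings. In \emph{Proc.\ SODA}, 2025.
\bibitem{OpenAI} OpenAI. Reported construction of polytopes with superpolynomial diameter, 2026. Cited as described in \cite[Section 1]{CW}.
\bibitem{Sanita} L.~Sanit\`a. The diameter of the fractional matching polytope and its hardness implications. In \emph{Proc.\ FOCS}, 2018.
\bibitem{Santos} F.~Santos. A counterexample to the Hirsch conjecture. \emph{Ann.\ of Math.} 176:383--412, 2012.
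\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\bibitem{Wulf} L.~Wulf. Computing the polytope diameter is even harder than NP-hard (already for perfect matchings). arXiv:2502.16398, 2025.
\bibitem{Ziegler} G.~M.~Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.
\end{thebibliography}

\end{document}
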